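\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\allowdisplaybreaks

\begin{document}

\title[Kernel functions for $q$-Heun equations in several variables]{Kernel Functions, Commuting Operators\\ and $q$-Heun Equations in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Takemura's kernel function identities for the $q$-Heun operator and its two variants to any number of variables, with a free coupling constant and no balancing condition. We construct a complete family of commuting operators and prove the identities for every member of it. Under one balancing condition, we also obtain such identities between different numbers of variables. A $q$-integral transformation of joint eigenfunctions follows.
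\end{abstract}

\maketitle

\section{Introduction}

A second order Fuchsian equation with four singular points can be brought to Heun's form
\[
\frac{{\rm d}^2y}{{\rm d}z^2}+\left(\frac{\gamma}{z}+\frac{\delta}{z-1}+\frac{\epsilon}{z-z_0}\right)\frac{{\rm d}y}{{\rm d}z}+\frac{\alpha\beta z-B}{z(z-1)(z-z_0)}y=0,\qquad \gamma+\delta+\epsilon=\alpha+\beta+1.
\]
By a theorem of Kazakov and Slavyanov \cite{KS}, an Euler integral carries its solutions to solutions with other parameters. Behind such a transformation lies a kernel function, that is, a function $\Phi(x,s)$ on which an operator in $x$ and an operator in $s$ act in the same way. Kernel functions for the Inozemtsev system, the many-variable form of Heun's equation, were found in \cite{LT}.

Hahn's $q$-Heun equation \cite{Hahn} is the eigenvalue equation of $A^{\langle4\rangle}=a(x)T_x^{-1}+b(x)+c(x)T_x$, where $T_xg(x)=g(qx)$, $t_1t_2\neq0$ and
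\begin{gather}
a(x)=x^{-1}\prod_{i=1}^2\big(x-q^{h_i+1/2}t_i\big),\qquad c(x)=q^{\alpha_1+\alpha_2}x^{-1}\prod_{i=1}^2\big(x-q^{l_i-1/2}t_i\big),\nonumber\\
b(x)=-\big(q^{\alpha_1}+q^{\alpha_2}\big)x-q^{(h_1+h_2+l_1+l_2+\alpha_1+\alpha_2)/2}\big(q^{\beta/2}+q^{-\beta/2}\big)t_1t_2x^{-1}.\label{eq:A4}
\end{gather}
This operator and its variants $A^{\langle3\rangle}$, $A^{\langle2\rangle}$ are degenerations of the Ruijsenaars--van Diejen operator, and the degenerations can be taken in any number of variables \cite{vD,TakR}. Takemura \cite[Theorem~1.1]{TakK} proved that $(q^{\mu}s/x;q)_\infty/(q^{\mu_0}s/x;q)_\infty$, multiplied by powers of $x$ and $s$, is a kernel function for $A^{\langle4\rangle}$. He did the same for the variants, and he asked for a multivariable extension \cite[Section~6]{TakK}. The one-variable identity has since been used to produce special solutions \cite{MT}.

In this paper we give the extension, and we give it for all the commuting operators of the system. Let $x=(x_1,\dots,x_n)$, let $t=q^\tau$ be a coupling constant, and set
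\begin{gather}
v(x,y)=\frac{tx-y}{t^{1/2}(x-y)},\nonumber\\
A_n^{\langle4\rangle}=\sum_{i=1}^n\bigg\{a(x_i)\prod_{j\ne i}v(x_j,x_i)\,T_{x_i}^{-1}+b(x_i)+c(x_i)\prod_{j\ne i}v(x_i,x_j)\,T_{x_i}\bigg\}.\label{eq:A4n}
\end{gather}
Let $P_\lambda$ be the monic Macdonald polynomial with parameters $(q,t)$. Our kernel is the series
\begin{equation}\label{eq:K}
K_\omega(x,s)=\sum_{\lambda}\frac{N_0}{N_\lambda}\,\pi_\lambda(\omega)\,P_\lambda(1/x)P_\lambda(s),\qquad \pi_\lambda(\omega)=\prod_{i=1}^n\frac{(\omega t^{n-i};q)_{\lambda_i}}{(qt^{n-i};q)_{\lambda_i}},
\end{equation}
where $\lambda$ runs over the partitions with at most $n$ parts, $1/x=(1/x_1,\dots,1/x_n)$ and
\[
N_\lambda=\prod_{i<j}\frac{\big(q^{\lambda_i-\lambda_j}t^{j-i},\,q^{\lambda_i-\lambda_j+1}t^{j-i};q\big)_\infty}{\big(q^{\lambda_i-\lambda_j}t^{j-i+1},\,q^{\lambda_i-\lambda_j+1}t^{j-i-1};q\big)_\infty}.
\]
Up to normalization, it is Macdonald's series ${}_1\Phi_0$ in two sets of variables \cite{MacH}. We write $x^\theta$ for $(x_1\cdots x_n)^\theta$.

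\begin{Theorem}\label{thm:main}
Let $n\ge1$, and let $\tilde A_n^{\langle4\rangle}$ be the operator \eqref{eq:A4n} in $s=(s_1,\dots,s_n)$ with parameters $\tilde h_i$, $\tilde l_i$, $\tilde\alpha_i$, $\tilde\beta$. Suppose that
\begin{gather*}
\chi=(h_1+h_2-l_1-l_2+\alpha_1-\alpha_2-\beta)/2,\qquad \nu=\mu_0+\alpha_1-\tilde\alpha_2,\qquad \tilde\beta=-\beta-\chi,\\
\tilde\alpha_1=\tilde\alpha_2+\alpha_2-\alpha_1+\chi,\qquad \tilde h_i=l_i-\mu_0,\qquad \tilde l_i=h_i-\mu_0-\chi,\qquad i=1,2.
\end{gather*}
Then there are two families of commuting, algebraically independent $q$-difference operators, $H_1=A_n^{\langle4\rangle},H_2,\dots,H_n$ in $x$ and $\tilde H_1=\tilde A_n^{\langle4\rangle},\tilde H_2,\dots,\tilde H_n$ in $s$, such that the function
\[
\Phi(x,s)=x^{-\alpha_1-(n-1)\tau/2}\,s^{1+\chi-\tilde\alpha_1+(n-1)\tau/2}\,K_{q^{\chi+1}}(x,q^{\mu_0}s)
\]
satisfies
\[
H_r\Phi(x,s)=q^{r\nu}\tilde H_r\Phi(x,s),\qquad r=1,\dots,n,
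\]
in the domain $\max_i|q^{\mu_0}s_i|<\min_i|qx_i|$.
\end{Theorem}

For $n=1$ the $q$-binomial theorem gives $K_\omega(x,s)=(\omega s/x;q)_\infty/(s/x;q)_\infty$, and we recover \cite[Theorem~1.1]{TakK} with $\mu=\mu_0+\chi+1$. The relations among the parameters are the same for every $n$, and they leave $t$ and all the parameters of $A_n^{\langle4\rangle}$ free. The variants are covered by Theorem~\ref{thm:variants}. Theorem~\ref{thm:comm} shows that $H_1,\dots,H_n$ generate the commutant of $H_1$ in a natural algebra of symmetric operators. If $q^{\chi+1}=t^{m-n+1}$, then Theorem~\ref{thm:mn} provides a product kernel between the commuting families in $n$ and in $m$ variables.

We compare these results with earlier work. For the lowest Ruijsenaars--van Diejen operator, product kernels are known from \cite{Rui,KNS,At}, and they were applied to integral transformations in \cite{AN}. In the elliptic case they require a balancing condition. Identities for higher operators with unequal numbers of variables were proved by Masuda \cite{Mas} for the Koornwinder system; see \cite{HLNR} for type $A$. The series \eqref{eq:K} is characterized by a $q$-difference equation in recent work of Chen \cite{Chen}.

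The closest result is due to Rains \cite{R1,R2}. His interpolation kernel transforms the elliptic commuting family of van Diejen and Komori--Hikami \cite{KH} into the family with other parameters and the same number of variables. His construction assumes a smooth anticanonical curve. He discusses some limits, but lists the general singular case, to which the $q$-Heun operators belong, among the open problems \cite[Section~1]{R2}. Theorem~\ref{thm:main} is the $q$-Heun counterpart of his result, and we prove it without passing to a limit. We know of no counterpart of Theorem~\ref{thm:mn} for the higher elliptic van Diejen operators when $m\ne n$.

Two ideas are taken from \cite{R2}: to realize the transformation as a formal difference operator, and to deduce commutativity from leading terms and self-adjointness. The recursion by which we construct $H_r$ was suggested by the poles of products of currents of the deformed Virasoro algebra \cite{SKAO}. The only outside results used in the proofs are standard facts on Macdonald polynomials, which are stated in Section~\ref{sec:ker}.

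The sections are arranged in the following way. Section~\ref{sec:comm} constructs the commuting operators. Section~\ref{sec:ker} proves the identities for the kernel \eqref{eq:K}, and Section~\ref{sec:mn} treats different numbers of variables. Section~\ref{sec:int} derives a $q$-integral transformation, and Section~\ref{sec:CR} lists what remains open.

The inequalities $0<|q|<1$ and $0<|t|<1$ are in force everywhere, and $t^{1/2}$ means $q^{\tau/2}$.

\section{Commuting operators related to $q$-Heun equations}\label{sec:comm}

We handle the three operators together. A \emph{datum} is a quadruple $\dd=(a,c,\rho_+,\rho_-)$ with the following properties. The numbers $\rho_\pm$ are nonzero. The Laurent polynomials $a(x)=\sum_{k=-2}^2a_kx^k$ and $c(x)=\sum_{k=-2}^2c_kx^k$ are nonzero, each of them has a zero in $\C^*$, and
\begin{equation}\label{eq:datum}
c_{\pm2}=q^{\pm1}\rho_\pm^2a_{\pm2}.
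\end{equation}
Set $\sigma=(1-t)(1-q/t)$, $\kappa=\sigma/(1-q)$ and $b(x)=\sum_{k=\pm1,\pm2}b_kx^k$, where
\begin{equation}\label{eq:b}
b_{\pm2}=-\big(1+q^{\pm1}\big)\rho_\pm a_{\pm2},\qquad b_{\pm1}=-\rho_\pm a_{\pm1}-c_{\pm1}/\rho_\pm,\qquad \gamma_\pm=\frac{\sigma b_{\pm2}}{1+q}.
\end{equation}
We define
\begin{gather*}
A_n(\dd)=\sum_{i=1}^n\bigg\{a(x_i)\prod_{j\ne i}v(x_j,x_i)\,T_{x_i}^{-1}+c(x_i)\prod_{j\ne i}v(x_i,x_j)\,T_{x_i}\bigg\}+V(x),\\
V(x)=\sum_{i}b(x_i)+\sum_{i<j}\Big(\gamma_+x_ix_j+\frac{\gamma_-}{x_ix_j}\Big).
\end{gather*}

The operators $A_n^{\langle4\rangle}$, $A_n^{\langle3\rangle}$, $A_n^{\langle2\rangle}$ correspond to the data
\begin{gather}
a(x)=x^{-k}\prod_{i=1}^N\big(x-q^{h_i+1/2}t_i\big),\qquad c(x)=Cx^{-k}\prod_{i=1}^N\big(x-q^{l_i-1/2}t_i\big),\nonumber\\
\rho_+=q^{\alpha},\qquad \rho_-=q^{\alpha-\chi-1},\label{eq:three}
\end{gather}
with $t_i\neq0$ and the following values; in the first row $\alpha$ means $\alpha_1$.
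\[
\begin{array}{c|cccl}
&N&k&C&\quad 2\chi\\ \hline
A_n^{\langle4\rangle}&2&1&q^{\alpha_1+\alpha_2}&\sum_i(h_i-l_i)+\alpha_1-\alpha_2-\beta\\
A_n^{\langle3\rangle}&3&1&q^{2\alpha+1}&\sum_i(h_i-l_i)-\beta\\
A_n^{\langle2\rangle}&4&2&q^{2\alpha+1}&\sum_i(h_i-l_i)
\end{array}
\]
Substitution in \eqref{eq:b} shows that the first row gives \eqref{eq:A4} and \eqref{eq:A4n}, and that for $n=1$ the three rows give the three operators of \cite[Section~2]{TakK}.

Set
\[
F(x)=c(x)a(qx),\qquad S(x,y)=v(x,y)v(y,qx)=1+\frac{\sigma xy}{(y-x)(y-qx)}.
\]
Then
\begin{equation}\label{eq:S}
S(x,y)=S(y,qx)=S(y/q,x),\qquad \operatorname*{Res}_{z=x}S(x,z)\frac{{\rm d}z}{z}=\kappa=-\operatorname*{Res}_{z=qx}S(x,z)\frac{{\rm d}z}{z}.
\end{equation}
A set of variables in an argument of $S$ or $v$ stands for the product over its elements. We denote power sums by $p_k$ and elementary symmetric functions by $e_k$. Thus
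\begin{equation}\label{eq:Sexp}
S(X,z)=1+\sigma p_1(X)z^{-1}+\sigma\{(1+q)p_2(X)+\sigma e_2(X)\}z^{-2}+O\big(z^{-3}\big).
\end{equation}
Inverting all the variables together with $q$ and $t^{1/2}$ fixes $v$, $S$ and $\sigma/(1+q)$, changes the sign of $\kappa$, and exchanges the signs $\pm$ in \eqref{eq:datum} and \eqref{eq:b}. We call this substitution the \emph{inversion}. It turns an algebraic computation at $\infty$ into the corresponding one at $0$.

For $\eta\in\Z^n$ set $T^\eta=\prod_iT_{x_i}^{\eta_i}$ and $R_\eta=C_\eta(x)T^\eta$, where
\[
C_\eta(x)=\prod_{\eta_i>0}\prod_{k=0}^{\eta_i-1}c\big(q^kx_i\big)\prod_{\eta_i<0}\prod_{k=0}^{-\eta_i-1}a\big(q^{-k}x_i\big)\prod_{\eta_i>\eta_j}\prod_{k=0}^{\eta_i-\eta_j-1}v\big(q^kx_i,x_j\big).
\]
With the unit vectors $\ee_i$, we have $A_n(\dd)=\sum_i(R_{\ee_i}+R_{-\ee_i})+V$. For $\eps,\eta\in\{0,\pm1\}^n$, the product $R_\eps R_\eta$ equals $R_{\eps+\eta}$ multiplied on the left by the following factors, taken over all indices $i$ and all ordered pairs $(i,j)$:
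\begin{equation}\label{eq:rule}
\begin{array}{llll}
F(x_i)&\text{if }(\eps_i,\eta_i)=(1,-1),\quad& S(x_i,x_j)&\text{if }\eps_i-\eps_j=1,\ \eta_i-\eta_j<0,\\[2pt]
F(x_i/q)&\text{if }(\eps_i,\eta_i)=(-1,1),& S(qx_i,x_j)&\text{if }\eps_i-\eps_j=2,\ \eta_i-\eta_j=-1.
\end{array}
\end{equation}
We have omitted the case $\eps_i-\eps_j=\eta_j-\eta_i=2$, which will not occur.

Let $U=(U_k)_{k\ge0}$ be a sequence of symmetric rational functions, $U_k$ having $k$ variables. For a set of variables $X$, write $U(X)$ for $U_{|X|}(X)$, and set
\begin{gather*}
B(z;X)=V(X,z)-V(X)=b(z)+\gamma_+p_1(X)z+\gamma_-p_{-1}(X)z^{-1},\\
G(z;X)=B(z;X)U(X)+\kappa\sum_{x\in X}\bigg\{\frac{xF(x/q)S(x/q,X\sm x)}{qz-x}-\frac{qxF(x)S(x,X\sm x)}{z-qx}\bigg\}U(X\sm x).
\end{gather*}
We call $U$ \emph{admissible} if, for every $X$,
\begin{equation}\label{eq:adm}
U(X,z)-G(z;X)\quad\text{does not depend on }z.
\end{equation}
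In other words, $G$ prescribes the principal parts of $U$ in each variable. For $\eps\in\{0,\pm1\}^n$, let $I_+$, $I_0$, $I_-$ be the sets of the variables $x_i$ with $\eps_i=1,0,-1$ respectively, and set
\[
H[U]=\sum_{\eps\in\{0,\pm1\}^n}U(I_0)R_\eps .
\]
We say that $U$ \emph{starts at} $k$ if $U_0=\dots=U_{k-1}=0$ and $U_k=1$. A \emph{standard family} for $\dd$ is a list $H_0,\dots,H_n$ in which $H_r=H[U]$ for some admissible $U$ starting at $n-r$. In particular, $H_0=1$ and $H_1=A_n(\dd)+\mathrm{const}$.

Let $\mathcal R$ be the ring generated over $\C$ by $x_i^{\pm1}$ and $(x_i-q^kx_j)^{-1}$, where $i\neq j$ and $k\in\Z$. Let $\mathcal D$ be the algebra of the formal sums $\sum_\eta f_\eta(x)T^\eta$, $f_\eta\in\mathcal R$, in which the exponents $\eta_i$ are bounded below.

\begin{Theorem}\label{thm:comm}
Let $\dd$ be a datum.
\begin{itemize}
\item[$(i)$] Standard families exist, and $H_r$ is unique up to adding a linear combination of $H_0,\dots,H_{r-1}$.
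\item[$(ii)$] The operators $H_1,\dots,H_n$ commute and are algebraically independent.
\item[$(iii)$] Every $\mathfrak S_n$-invariant element of $\mathcal D$ that commutes with $A_n(\dd)$ is a polynomial in $H_1,\dots,H_n$. If all its exponents satisfy $\eta_i\ge-1$, it is a linear combination of $H_0,\dots,H_n$.
\end{itemize}
\end{Theorem}

The proof rests on three propositions.

\begin{Proposition}\label{prop:exist}
Let $k\ge1$, and let $U_0,\dots,U_{k-1}$ satisfy \eqref{eq:adm} for $|X|\le k-2$. Then there is a symmetric rational function $U_k$ that satisfies \eqref{eq:adm} for $|X|=k-1$. It is unique up to an additive constant.
\end{Proposition}

\begin{proof}
Uniqueness is clear. Set $G_i=G(x_i;\{x_1,\dots,x_k\}\sm x_i)$. It suffices to show that the symmetric form $\sum_i(\partial G_i/\partial x_i)\,{\rm d}x_i$ is closed. Indeed, for a generic point $y\in\C^k$, the function
\begin{equation}\label{eq:prim}
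\sum_{i=1}^k\{G_i(x_1,\dots,x_i,y_{i+1},\dots,y_k)-G_i(x_1,\dots,x_{i-1},y_i,\dots,y_k)\}
\end{equation}
is then a rational primitive, and its average over $\mathfrak S_k$ is the required $U_k$. So we must prove $\partial_z\partial_wZ=0$ for
\[
Z(z,w)=G(z;X,w)-G(w;X,z),\qquad |X|=k-2 .
\]
Set $f(z)=F(z)S(z,X)$. The summand indexed by $w$ in $G(z;X,w)$ and the one indexed by $z$ in $G(w;X,z)$ contribute
\begin{equation}\label{eq:Q}
\kappa U(X)\{Q(z,w)-Q(w,z)\},\qquad Q(z,w)=\frac{zf(z/q)-qwf(w)}{z-qw}.
\end{equation}

We first examine the poles of $Z$ in $z\in\C^*$. By \eqref{eq:Q} there are none at $z=q^{\pm1}w$. The other candidates are simple poles at $z=x$ and $z=q^{\pm1}x$, where $x\in X$. There is no pole at $z=x$, because $G(w;X,z)$ is symmetric in $x$ and $z$. Set $X'=X\sm x$. By \eqref{eq:S} and \eqref{eq:adm}, the residue of $G(w;X,z)\,{\rm d}z/z$ at $z=qx$ is $-\kappa F(x)S(x,X')$ times
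\begin{gather}
B(w;X',x,qx)U(X')+\kappa\frac{xU(X',x)}{w-x}-\kappa\frac{qxU(X',qx)}{w-qx}\nonumber\\
{}+\kappa\sum_{u\in X'}\bigg\{S(x,u/q)\frac{uF(u/q)S(u/q,X'\sm u)}{qw-u}-S(x,qu)\frac{quF(u)S(u,X'\sm u)}{w-qu}\bigg\}U(X'\sm u).\label{eq:res}
\end{gather}
The residue of $G(z;X,w)\,{\rm d}z/z$ there is $-\kappa F(x)S(x,X')$ times $S(x,w)U(X',w)$. This last function has the same principal parts in $w$ as \eqref{eq:res}. At $w=x$, $qx$, $q^{\pm1}u$ this follows from \eqref{eq:S} and \eqref{eq:adm}, and at $w=0,\infty$ it follows from $(1+q)\gamma_\pm=\sigma b_{\pm2}$. Hence the residue of $Z$ at $z=qx$ does not depend on $w$.

The two residues at $z=x/q$ arise from those at $z=qx$ by replacing $x$ with $x/q$ and changing the sign. For $G(w;X,z)$ this again uses the symmetry in $x$ and $z$. So the residue of $Z$ at $z=x/q$ does not depend on $w$ either. Since $Z$ is antisymmetric, we obtain
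\[
Z(z,w)=Z_0(z,w)+\varphi(z)-\varphi(w)
\]
with a rational function $\varphi$ and a Laurent polynomial $Z_0$.

It remains to show that the coefficient of $z^iw^j$ in $Z_0$ vanishes when $ij\neq0$. We read it from the expansion of $Z$ at $z=\infty$ or $0$ according as $i>0$ or $i<0$, and likewise for $w$. The summands indexed by $x\in X$ do not contribute, since those of $G(z;X,w)$ are regular at $z=0,\infty$ and those of $G(w;X,z)$ are regular at $w=0,\infty$.

Let $0<i\le j$. Write $B_1=b_1+\gamma_+p_1(X)$ and $f(z)=\sum_{d\le4}f_dz^d$ near $\infty$. Equations \eqref{eq:datum} and \eqref{eq:b} give
\[
f_4=\frac{q^3b_2^2}{(1+q)^2},\qquad f_3=\frac{q^2b_2B_1}{1+q}.
\]
The coefficient of $z^iw^j$ in \eqref{eq:Q} is $\kappa U(X)\big(q^{-i}-q^{-j}\big)f_{i+j}$. Moreover $U(X,w)=\big(b_2w^2+B_1w\big)U(X)+O(1)$. Hence the part of $B(z;X,w)U(X,w)-B(w;X,z)U(X,z)$ of positive degree in both variables is
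\[
\gamma_+U(X)\big\{b_2\big(zw^3-z^3w\big)+B_1\big(zw^2-z^2w\big)\big\}.
\]
The two contributions cancel, because
\[
\gamma_+b_2+\kappa\big(q^{-1}-q^{-3}\big)f_4=0,\qquad \gamma_+B_1+\kappa\big(q^{-1}-q^{-2}\big)f_3=0 .
\]
The case $i,j<0$ follows by the inversion.

Let finally $i>0>j$. When the denominators in \eqref{eq:Q} are expanded in $w/z$, each term has either no negative power of $w$ or no positive power of $z$. The terms with $B$ contribute only $(\gamma_+b_{-2}-\gamma_-b_2)U(X)zw^{-1}$, which is zero. The remaining cases follow by antisymmetry.
\end{proof}

\begin{Proposition}\label{prop:commute}
If $U$ is admissible, then $H[U]$ commutes with $A_n(\dd)$.
\end{Proposition}

\begin{proof}
If $\eps_i=\pm1$, then $R_{\pm\ee_i}$ commutes with $U(I_0)R_\eps$ by \eqref{eq:rule}. So the commutator $[A_n(\dd),H[U]]$ involves only the $R_\eps$ with $\eps\in\{0,\pm1\}^n$. By \eqref{eq:rule}, the coefficient of $R_\eps$ is
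\begin{equation}\label{eq:coef}
\{V(x)-V(q^\eps x)\}U(I_0)+\Sigma_++\Sigma_-,
\end{equation}
where
\begin{align*}
\Sigma_+={}&\sum_{u\in I_+}\{S(u,I_+\sm u)U(I_0,qu)-S(I_+\sm u,u)U(I_0,u)\}\\
&+\sum_{u\in I_0}\{F(u)S(u,I_0\sm u)S(u,I_+)-F(u/q)S(I_0\sm u,u)S(qI_+,u)\}U(I_0\sm u),\\
\Sigma_-={}&\sum_{u\in I_-}\{S(I_-\sm u,u)U(I_0,u/q)-S(u,I_-\sm u)U(I_0,u)\}\\
&+\sum_{u\in I_0}\{F(u/q)S(I_0\sm u,u)S(I_-,u)-F(u)S(u,I_0\sm u)S(qu,I_-)\}U(I_0\sm u).
\end{align*}
If $\sigma=0$, then $S=1$ and $U(I_0,z)-b(z)U(I_0)$ does not depend on $z$, so \eqref{eq:coef} vanishes.

Let $\sigma\ne0$. By \eqref{eq:S} and \eqref{eq:adm}, the residues in $\C^*$ of $U(I_0,z)S(I_+,z)\,{\rm d}z/z$ add up to $-\kappa\Sigma_+$, and those of $U(I_0,z)S(I_-/q,z)\,{\rm d}z/z$ add up to $\kappa\Sigma_-$. Therefore $-\kappa(\Sigma_++\Sigma_-)$ is the constant term at $\infty$ minus the constant term at $0$ of
\[
U(I_0,z)\{S(I_+,z)-S(I_-/q,z)\}.
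\]
By \eqref{eq:Sexp}, the constant term at $\infty$ is $\sigma U(I_0)\{\Theta(I_+)-\Theta(I_-/q)\}$, where
\[
\Theta(I)=\{b_1+\gamma_+p_1(I_0)\}p_1(I)+(1+q)\{b_2p_2(I)+\gamma_+e_2(I)\}.
\]
Let $V_+$ and $V_-$ be the parts of $V$ of positive and of negative degree. We have $V_+(x)-V_+(q^\eps x)=(1-q)\{\Theta(I_+)-\Theta(I_-/q)\}$. So the constant term at $\infty$ is $\kappa U(I_0)\{V_+(x)-V_+(q^\eps x)\}$. By the inversion, the one at $0$ is $-\kappa U(I_0)\{V_-(x)-V_-(q^\eps x)\}$. Hence \eqref{eq:coef} vanishes.
\end{proof}

The \emph{leading term} of a nonzero element of $\mathcal D$ is its term with the lexicographically smallest exponent. Leading terms are multiplicative. The leading term of $H_r$ is $L_r=R_{-\ee_1-\dots-\ee_r}$, and the operators $L_0=1,L_1,\dots,L_n$ commute by \eqref{eq:rule}.

\begin{Proposition}\label{prop:lead}
Let $L\in\mathcal D$ be nonzero and $\mathfrak S_n$-invariant. If $L$ commutes with $A_n(\dd)$, then its leading term is a constant multiple of $L_1^{m_1}\cdots L_n^{m_n}$ for some integers $m_r\ge0$.
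\end{Proposition}

\begin{proof}
For the moment we allow arbitrary rational coefficients and drop the symmetry. The operators $\bar T_i=L_{i-1}L_i^{-1}$ commute, and $\bar T_i$ is a rational multiple of $T_{x_i}$. Hence we may use them in place of the $T_{x_i}$. By \eqref{eq:rule},
\begin{equation}\label{eq:Abar}
A_n(\dd)=\sum_i\prod_{j<i}S(x_j,x_i)\,\bar T_i^{-1}+\sum_iF(x_i)\prod_{j>i}S(x_i,x_j)\,\bar T_i+V(x).
\end{equation}
We claim that a formal sum $L=\sum f_\eta\bar T^\eta$ commuting with \eqref{eq:Abar} has a constant leading coefficient. We use induction on $n$, the case $n=0$ being trivial. Write
\[
A_n(\dd)=\bar T_1^{-1}+A'(x_1)+A''\bar T_1,\qquad L=L'(x_1)\bar T_1^k+L''(x_1)\bar T_1^{k+1}+\cdots,
\]
where the coefficients do not contain $\bar T_1$ and $L'\neq0$. The coefficient of $\bar T_1^{k-1}$ in the commutator gives $L'(x_1/q)=L'(x_1)$, so $L'$ does not depend on $x_1$. The coefficient of $\bar T_1^k$ gives
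\[
L''(x_1/q)-L''(x_1)+A'(x_1)L'-L'A'\big(q^kx_1\big)=0 .
\]
Take the constant term of the Laurent expansion at $x_1=0$. The first two terms cancel, and the constant term of $A'$ is the operator \eqref{eq:Abar} in $x_2,\dots,x_n$. So $L'$ commutes with that operator, and the claim follows.

The leading term of $L$ is thus a constant times $\bar T^\eta=\prod_rL_r^{m_r}$, where $m_r=\eta_{r+1}-\eta_r$ for $r<n$ and $m_n=-\eta_n$. The symmetry of $L$ gives $\eta_1\le\dots\le\eta_n$. If $\eta_n>0$, the coefficient of $T^\eta$ contains the factor $1/a(qx_n)$, and no other factor cancels it. It then has a pole along a hyperplane $x_n=\mathrm{const}\ne0$, which is impossible in $\mathcal R$.
\end{proof}

We also need a transposition. Set $\Delta(x)=\prod_{i\ne j}(x_i/x_j;q)_\infty/(tx_i/x_j;q)_\infty$. The formula $(fT^\eta)^\dagger=\Delta^{-1}\circ T^{-\eta}\circ f\Delta$ defines an anti-automorphism of the algebra of finite $q$-difference operators with rational coefficients. If $d=\eps_i-\eps_j\ge0$ and $u=x_i/x_j$, then the pair $\{i,j\}$ contributes to $\Delta C_\eps$ the factor
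\begin{equation}\label{eq:pair}
t^{-d/2}\frac{\big(q^du,1/u;q\big)_\infty}{\big(tq^du,t/u;q\big)_\infty},
\end{equation}
which is invariant under $u\mapsto q^{-d}/u$. It follows that $R_\eps^\dagger$ is the operator $R_{-\eps}$ of the datum
\[
\dd^\dagger=\big(c(x/q),\,a(qx),\,q/\rho_+,\,1/(q\rho_-)\big).
\]
The data $\dd$ and $\dd^\dagger$ have the same $F$ and $b$, hence the same admissible sequences. So $\dagger$ sends $A_n(\dd)$ to $A_n\big(\dd^\dagger\big)$, and standard families to standard families.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Part $(i)$ follows from Proposition~\ref{prop:exist} and the linearity of \eqref{eq:adm}.

Let $L$ be as in $(iii)$, with all exponents at least $-M$. By Propositions~\ref{prop:commute} and~\ref{prop:lead}, we can remove its leading term by subtracting a multiple of $H_1^{m_1}\cdots H_n^{m_n}$, where $\sum_rm_r=-\eta_1\le M$. The difference satisfies the same hypotheses. The successive leading exponents increase within the finite set $\{-M,\dots,0\}^n$, so the process ends with zero. This proves $(iii)$.

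Compose $\dagger$ with the automorphism $T_{x_i}\mapsto\{c(x_i)/a(qx_i)\}T_{x_i}$. We obtain an anti-automorphism $*$ that fixes functions and sends $R_\eps$ to $R_{-\eps}$. It fixes each $H_r$. It therefore reverses the order of the factors in $H_1^{m_1}\cdots H_n^{m_n}$, which does not change the leading term. Distinct monomials have distinct leading exponents, so they are linearly independent, and $*$ preserves the leading term of any linear combination of them. By the preceding paragraph, $L=[H_r,H_{r'}]$ is such a combination. Since $L^*=-L$, we get $L=0$. This proves $(ii)$.
\end{proof}

\section{Kernel functions for the commuting operators}\label{sec:ker}

We recall what we need from \cite[Chapter~VI]{Mac}. For integers $\lambda_1\ge\dots\ge\lambda_n$, set $P_\lambda=(x_1\cdots x_n)^{\lambda_n}P_{(\lambda_1-\lambda_n,\dots,0)}$. These form a basis of the space $\Lambda$ of symmetric Laurent polynomials, and those indexed by partitions form a basis of the symmetric polynomials.
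\begin{itemize}
\item[(M1)] The operators $D_r=\sum_{|I|=r}\prod_{i\in I,\,j\notin I}v(x_i,x_j)\prod_{i\in I}T_{x_i}$ commute, and the eigenvalue of $D_r$ on $P_\lambda$ is $e_r$ evaluated at the numbers $q^{\lambda_i}t^{(n+1)/2-i}$.
\item[(M2)] The product $p_{\pm1}P_\lambda$ is a linear combination of the $P_{\lambda\pm\ee_i}$.
\item[(M3)] We have $\langle P_\lambda(1/x),P_{\lambda'}(x)\rangle=\delta_{\lambda\lambda'}N_\lambda$, where $\langle f,g\rangle$ is $1/n!$ times the mean of $fg\Delta$ over the unit torus.
\item[(M4)] For a partition $\lambda$, the polynomial $P_\lambda$ is a sum of monomials indexed by the semistandard tableaux of shape $\lambda$. Each coefficient is a product of factors $\{(tu;q)_\infty/(qu;q)_\infty\}^{\pm1}$ with $|u|\le1$, and the number of factors is bounded in terms of $n$.
\end{itemize}
These statements extend from real to complex $q$, $t$ by analytic continuation. By (M4), $|P_\lambda(s)|\le \mathrm{const}\cdot(1+|\lambda|)^{n(n-1)/2}\max_i|s_i|^{|\lambda|}$. Since $\pi_\lambda(\omega)/N_\lambda$ is bounded, the series \eqref{eq:K} converges uniformly and is bounded on $\max_i|s_i|\le\delta\min_i|x_i|$ for each $\delta<1$.

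\begin{Theorem}\label{thm:ker}
Let $\dd=(a,c,\rho_+,\rho_-)$ be a datum. Set $\omega=\rho_+/\rho_-$, choose $\theta$ with $q^\theta=\rho_+t^{(n-1)/2}$, and set
\[
\tilde\dd=\big(c(s/q),\,a(\omega s),\,1/\rho_-,\,1/\rho_+\big),\qquad \Phi(x,s)=x^{-\theta}s^{\theta}K_\omega(x,s).
\]
For every standard family $H_r$ for $\dd$, acting on $x$, there is a standard family $\tilde H_r$ for $\tilde\dd$, acting on $s$, such that
\[
H_r\Phi(x,s)=\tilde H_r\Phi(x,s),\qquad r=0,\dots,n,
\]
for $\max_i|s_i|<\min_i|qx_i|$. If $H_1=A_n(\dd)$, then $\tilde H_1=A_n\big(\tilde\dd\big)$.
\end{Theorem}

We prepare two propositions. The first describes the singularities of $H[U]f$.

\begin{Proposition}\label{prop:reg}
Let $U$ be admissible, and let $x^\theta f(x)$ be a symmetric meromorphic function with no poles along the hyperplanes $x_j=q^kx_i$, $k\in\Z$.
\begin{itemize}
\item[$(i)$] The function $H[U]f$ has no poles along these hyperplanes. In particular, $H[U]$ preserves $x^{-\theta}\Lambda$ for every $\theta$.
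\item[$(ii)$] If $q^\theta=\rho_+t^{(n-1)/2}$ and $x^\theta f$ is holomorphic at $x_1=\infty$ for generic $x_2,\dots,x_n$, then so is $x^\theta H[U]f$. The same holds at $x_1=0$ if $q^\theta=\rho_-t^{-(n-1)/2}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The coefficients have at most simple poles, along $x_j=x_i$ and $x_j=qx_i$. The former cancel by symmetry. The terms that are singular along $x_2=qx_1$ have $(\eps_1,\eps_2)=(1,-1)$ or $(0,0)$. Fix $\eps_3,\dots,\eps_n$, and let $I_\pm$, $I_0$ refer to $x_3,\dots,x_n$. On the hyperplane, the two terms contain the same value of $f$ and the same factors involving $I_\pm$. For the first term, the other factors are
\[
c(x_1)a(x_2)v(x_1,x_2)v(qx_1,x_2)v(x_1,I_0)v(I_0,x_2)U(I_0),
\]
whose residue with respect to ${\rm d}x_2/x_2$ is $\kappa F(x_1)S(x_1,I_0)U(I_0)$. For the second term the other factor is $U(I_0,x_1,x_2)$, which has the opposite residue by \eqref{eq:adm}.

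(ii) Write $z=x_1$, fix $\eps_2,\dots,\eps_n$, and let $I_\pm$, $I_0$ refer to $x_2,\dots,x_n$. After the shift of these variables, $f$ becomes $\phi(z)=z^{-\theta}\big(\phi_0+\phi_1z^{-1}+\cdots\big)$. Up to a common factor that is bounded as $z\to\infty$, the terms with $\eps_1=1,0,-1$ add up to
\[
c(z)\frac{v(z,I_0)v(qz,I_-)}{v(I_+,z)}U(I_0)\phi(qz)+U(I_0,z)\phi(z)+a(z)\frac{v(I_0,z)v(qI_+,z)}{v(z,I_-)}U(I_0)\phi(z/q).
\]
The two fractions have the expansions $t^{\pm(n-1)/2}\big(1+u_\pm z^{-1}+\cdots\big)$, where
\begin{gather*}
u_+=(1-1/t)\{p_1(I_0)+p_1(I_-)/q\}-(1-t)p_1(I_+),\\
u_-=(1-t)\{p_1(I_0)+qp_1(I_+)\}-(1-1/t)p_1(I_-).
\end{gather*}
Write $\rho=\rho_+$. Apart from the factor $U(I_0)$, the coefficient of $z^{2-\theta}$ is $\phi_0(c_2/\rho+b_2+\rho a_2)$, and that of $z^{1-\theta}$ is
\[
\phi_1\Big(\frac{c_2}{q\rho}+b_2+q\rho a_2\Big)+\phi_0\Big(\frac{c_1}{\rho}+b_1+\rho a_1\Big)+\phi_0\rho a_2\{qu_++u_--\sigma p_1(I_0)\}.
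\]
The three parentheses vanish by \eqref{eq:datum} and \eqref{eq:b}, and $qu_++u_-=\sigma p_1(I_0)$. The statement at $x_1=0$ follows by the inversion.
\end{proof}

Let $y$ be an indeterminate. We let $\mathcal D$ act on $\C(x)((y))$ by $T^\eta\cdot f(x)=y^{\eta_1+\dots+\eta_n}f(q^\eta x)$. For a finite operator and $y=q^\theta$, this is the ordinary action on $x^\theta f$. An element of $\mathcal D$ that annihilates every $P_\lambda$ is zero. Indeed, each power of $y$ yields a finite operator annihilating $\Lambda$, and for generic $x$ the points $q^\eta x$ lie in distinct $\mathfrak S_n$-orbits. Set $y_i=y_i(\lambda)=yq^{\lambda_i}t^{(n+1)/2-i}$.

\begin{Proposition}\label{prop:Gamma}
There is an invertible element $\Gamma\in\mathcal D$ such that
\[
\Gamma\cdot P_\lambda=\Gamma_\lambda P_\lambda,\qquad \Gamma_\lambda=\prod_{i=1}^n\frac{(\rho_+y_i;q)_\infty}{(q\rho_-y_i;q)_\infty}.
\]
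Set $\dd'=\big(a(x),\,c(q\rho_-x/\rho_+),\,q\rho_-,\,\rho_+/q\big)$. Then $\Gamma A_n(\dd)\Gamma^{-1}=A_n(\dd')$. If $H_r$ is a standard family for $\dd$, then $\Gamma H_r\Gamma^{-1}$ is a standard family for $\dd'$.
\end{Proposition}

\begin{proof}
Expand $\Gamma_\lambda$ as a power series in the $e_r(y_1,\dots,y_n)$, and replace $e_r$ with $D_r$. By (M1), this defines $\Gamma$. Both $\Gamma$ and $\Gamma^{-1}$ are $\mathfrak S_n$-invariant, have nonnegative exponents, and have the leading term $1$.

Set
\[
M_k^+=\sum_ix_i^k\prod_{j\ne i}v(x_i,x_j)\,T_{x_i},\qquad M_k^-=\sum_ix_i^k\prod_{j\ne i}v(x_j,x_i)\,T_{x_i}^{-1}.
\]
The operators $M_0^+=D_1$ and $M_0^-=D_{n-1}D_n^{-1}$ have the eigenvalues $\sum_iy_i$ and $\sum_iy_i^{-1}$, and they commute with $\Gamma$. For $k=\pm1$ we have $[M_0^\pm,p_k]=\big(q^{\pm k}-1\big)M_k^\pm$. So if $p_kP_\lambda=\sum_i\psi_iP_{\lambda+k\ee_i}$ as in (M2), then $M_k^\pm\cdot P_\lambda=\sum_iy_i^{\pm1}\psi_iP_{\lambda+k\ee_i}$. Consequently the operators
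\[
X_\pm=p_{\pm1}-\rho_\pm M_{\pm1}^+,\qquad Y_\pm=M_{\pm1}^--\rho_\pm p_{\pm1}
\]
act like $p_{\pm1}$, with $\psi_i$ multiplied by $1-\rho_\pm y_i$ and by $y_i^{-1}(1-\rho_\pm y_i)$ respectively. On the other hand,
\[
\frac{\Gamma_{\lambda\pm\ee_i}}{\Gamma_\lambda}=\frac{1-\rho'_\pm y_i}{1-\rho_\pm y_i},\qquad \rho'_\pm=q^{\pm1}\rho_\mp .
\]
Hence conjugation by $\Gamma$ replaces $\rho_\pm$ with $\rho'_\pm$ in $X_\pm$ and $Y_\pm$.

Next we express $A_n(\dd)$ through these operators. We have
\[
[M_1^+,M_1^-]=\sum_ix_i^2\bigg\{q\prod_{j\ne i}S(x_i,x_j)-q^{-1}\prod_{j\ne i}S(x_j,x_i)\bigg\}=\big(1-q^{-1}\big)\{(1+q)p_2+\sigma e_2\}.
\]
For $\sigma\neq0$, the second equality is the residue theorem for $z\prod_jS(x_j,z)\,{\rm d}z$ together with \eqref{eq:Sexp}. For $\sigma=0$ it is obvious. Since $[p_1,M_1^-]=\big(1-q^{-1}\big)M_2^-$ and $[M_1^+,p_1]=(q-1)M_2^+$, we get
\[
[X_+,Y_+]=\big(1-q^{-1}\big)\big\{M_2^-+q\rho_+^2M_2^+-\rho_+(1+q)p_2-\rho_+\sigma e_2\big\}.
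\]
This formula, its image under the inversion, and \eqref{eq:datum}, \eqref{eq:b} give
\begin{equation}\label{eq:XY}
A_n(\dd)=a_0M_0^-+c_0M_0^++\sum_\pm\bigg\{a_{\pm1}Y_\pm-\frac{c_{\pm1}}{\rho_\pm}X_\pm+\frac{a_{\pm2}}{1-q^{\mp1}}[X_\pm,Y_\pm]\bigg\}.
\end{equation}
The numbers $a_k$, $c_0$ and $c_{\pm1}/\rho_\pm$ are the same for $\dd$ and $\dd'$. Therefore $\Gamma A_n(\dd)\Gamma^{-1}=A_n(\dd')$.

It follows that $\Gamma H_r\Gamma^{-1}$ is an $\mathfrak S_n$-invariant element of $\mathcal D$ commuting with $A_n(\dd')$. Its exponents are at least $-1$. By Theorem~\ref{thm:comm}\,$(iii)$, it is a linear combination of the members of a standard family $H'_0,\dots,H'_n$ for $\dd'$. Its leading term is $L_r$, which is the same for $\dd$ and $\dd'$. So it equals $H'_r$ plus a combination of $H'_0,\dots,H'_{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
We apply Proposition~\ref{prop:Gamma} to $\dd^\dagger$. Since $\big(\dd^\dagger\big)'=\tilde\dd$, the operators $\tilde H_r=\Gamma H_r^\dagger\Gamma^{-1}$ form a standard family for $\tilde\dd$, and the last assertion of the theorem holds. Here $\Gamma_\lambda=\prod_i(qy_i/\rho_+;q)_\infty/(y_i/\rho_-;q)_\infty$.

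Fix $r$. By Proposition~\ref{prop:reg}\,$(i)$, there are finite expansions
\[
H_r^\dagger\cdot P_\lambda=\sum_{\lambda'}J_{\lambda'\lambda}P_{\lambda'},\qquad \tilde H_r\cdot P_\lambda=\sum_{\lambda'}\tilde J_{\lambda'\lambda}P_{\lambda'},
\]
whose coefficients are Laurent polynomials in $y$. They satisfy $\Gamma_{\lambda'}J_{\lambda'\lambda}=\tilde J_{\lambda'\lambda}\Gamma_\lambda$. For a partition $\lambda$, the quotient $\Gamma_\lambda/\Gamma_0$ is rational in $y$. It is regular at $y=q^\theta$, with the value $\pi_\lambda=\pi_\lambda(\omega)$. From now on let $y=q^\theta$. Then
\begin{equation}\label{eq:J}
\pi_{\lambda'}J_{\lambda'\lambda}=\tilde J_{\lambda'\lambda}\pi_\lambda\qquad\text{for all partitions }\lambda,\lambda'.
\end{equation}

For $f\in x^{-\theta}\Lambda$ and $g\in x^\theta\Lambda$ we have $\langle H_rf,g\rangle=\big\langle f,H_r^\dagger g\big\rangle$. Indeed, by \eqref{eq:pair} and $|t|<1$, the function $U(I_0)C_\eps\Delta$ is holomorphic near the tori $|x_i|=|q|^{-u\eps_i}$, $0\le u\le1$. So in the term indexed by $\eps$ we may move the contour from $u=0$ to $u=1$ and substitute $x\mapsto q^{-\eps}x$.

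Set $f_\lambda(x)=x^\theta P_\lambda(x)$. By (M3) we obtain
\[
H_r\{f_{\lambda'}(1/x)\}=\sum_\lambda\frac{N_{\lambda'}}{N_\lambda}J_{\lambda'\lambda}f_\lambda(1/x),\qquad \tilde H_rf_\lambda(s)=\sum_{\lambda'}\tilde J_{\lambda'\lambda}f_{\lambda'}(s).
\]
If the index on the left is a partition, then only partitions occur on the right. This follows from Proposition~\ref{prop:reg}\,$(ii)$, applied to $\dd$ at $x_1=\infty$ and to $\tilde\dd$ at $s_1=0$. Since $\Phi=N_0\sum_\lambda\pi_\lambda N_\lambda^{-1}f_\lambda(1/x)f_\lambda(s)$, we find
\[
H_r\Phi=N_0\sum_{\lambda'}\sum_{\lambda}\frac{\pi_{\lambda'}J_{\lambda'\lambda}}{N_\lambda}f_\lambda(1/x)f_{\lambda'}(s),\qquad
\tilde H_r\Phi=N_0\sum_{\lambda}\sum_{\lambda'}\frac{\tilde J_{\lambda'\lambda}\pi_\lambda}{N_\lambda}f_\lambda(1/x)f_{\lambda'}(s).
\]
The terms agree by \eqref{eq:J}, and it remains to justify the change of order. Every element of $\mathcal R$ is a finite sum of homogeneous functions, so $|\lambda|-|\lambda'|$ is bounded in these sums. After the substitution $s\mapsto us$, both sides are thus $u^{n\theta}$ times convergent Laurent series in $u$, whose coefficients are the same finite sums.
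\end{proof}

We now return to the parameters of \cite{TakK}.

\begin{Theorem}\label{thm:variants}
Let $\chi$ be given by the row of $A_n^{\langle3\rangle}$ or $A_n^{\langle2\rangle}$ in the table of Section~\ref{sec:comm}. Suppose that
\[
\nu=2\mu_0+\alpha-\tilde\alpha+\chi,\qquad \tilde h_i=l_i-\mu_0,\qquad \tilde l_i=h_i-\mu_0-\chi,\qquad i=1,\dots,N,
\]
and, for $A_n^{\langle3\rangle}$, that $\tilde\beta=-\beta-\chi$. Then the conclusion of Theorem~\ref{thm:main} holds for this operator, with $\alpha$, $\tilde\alpha$ in place of $\alpha_1$, $\tilde\alpha_1$.
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:variants}]
For $A_n^{\langle4\rangle}$, write $\alpha=\alpha_1$ and $\tilde\alpha=\tilde\alpha_1$. Apply Theorem~\ref{thm:ker} to the datum \eqref{eq:three}, with $H_1=A_n(\dd)$, $\omega=q^{\chi+1}$ and $\theta=\alpha+(n-1)\tau/2$. Substitute $s\mapsto q^{\mu_0}s$, and multiply the kernel by $s^\delta$, where $\delta=1+\chi-\alpha-\tilde\alpha$. Up to a constant, this gives the function $\Phi$ of Theorem~\ref{thm:main}. The operator $A_n\big(\tilde\dd\big)$ becomes the operator of the datum
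\[
\big(q^{\delta}c\big(q^{\mu_0-1}s\big),\ q^{-\delta}a\big(q^{\mu_0+\chi+1}s\big),\ q^{-\delta}/\rho_-,\ q^{-\delta}/\rho_+\big)=\big(q^\nu\tilde a(s),\ q^\nu\tilde c(s),\ q^{\tilde\alpha},\ q^{\tilde\alpha-\chi-1}\big),
\]
where $\tilde a$, $\tilde c$ are given by \eqref{eq:three} with the tilded parameters. In each row of the table, the tilded parameters give the same value of $\chi$. Hence this operator is $q^\nu$ times the operator with the tilded parameters. We divide the transform of $\tilde H_r$ by $q^{r\nu}$. Commutativity and independence follow from Theorem~\ref{thm:comm}.
\end{proof}

\section{Kernel functions for different numbers of variables}\label{sec:mn}

In this section $x=(x_1,\dots,x_n)$ and $s=(s_1,\dots,s_m)$. For the data \eqref{eq:three}, the balancing condition in the next theorem reads $q^{\chi+1}=t^{m-n+1}$.

\begin{Theorem}\label{thm:mn}
Let $\dd$ be a datum with $\rho_+/\rho_-=t^{m-n+1}$. Set $\hat\dd=\big(c(s/q),\,a(ts),\,t/\rho_+,\,1/(t\rho_-)\big)$ and
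\[
\Psi(x,s)=x^{-\theta}s^{\hat\theta}\prod_{i=1}^n\prod_{j=1}^m\frac{(ts_j/x_i;q)_\infty}{(s_j/x_i;q)_\infty},\qquad q^\theta=\rho_+t^{(n-1)/2},\qquad q^{\hat\theta}=\rho_-t^{(m+1)/2}.
\]
Then there are standard families $H_0,\dots,H_n$ for $\dd$ and $\hat H_0,\dots,\hat H_m$ for $\hat\dd$ such that
\[
H_r\Psi(x,s)=\hat H_r\Psi(x,s)\qquad\text{for all }r\ge0,
\]
where $H_r=0$ for $r>n$ and $\hat H_r=0$ for $r>m$.
\end{Theorem}

\begin{proof}
We use the familiar induction by residues. With $\zeta=t^{(m-n+1)/2}/\rho_+$, we have
\begin{gather}
\frac{T_{x_i}\Psi}{\Psi}=\zeta\prod_jv(s_j,qx_i),\qquad \frac{T_{x_i}^{-1}\Psi}{\Psi}=\zeta^{-1}\prod_jv(s_j,x_i)^{-1},\nonumber\\
\frac{T_{s_j}^{-1}\Psi}{\Psi}=\zeta\prod_iv(s_j,qx_i),\qquad \frac{T_{s_j}\Psi}{\Psi}=\zeta^{-1}\prod_iv(s_j,x_i)^{-1}.\label{eq:Psi}
\end{gather}
The balancing condition and $\zeta$ depend only on $m-n$, which we keep fixed. For sequences $U$ and $\hat U$ admissible for $\dd$ and $\hat\dd$, consider the rational function
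\[
\Xi_{n,m}=\Psi^{-1}\big(H[U]-\hat H\big[\hat U\big]\big)\Psi .
\]
We claim that it is constant if $nm=0$ or $\Xi_{n-1,m-1}=0$.

By Proposition~\ref{prop:reg}\,$(i)$ and \eqref{eq:Psi}, its poles in $(\C^*)^{n+m}$ are at most simple and lie along $s_j=qx_i$ and $x_i=ts_j$. By symmetry we take $i=j=1$. Along $s_1=qx_1$, the singular terms are those containing $T_{x_1}$ or $T_{s_1}^{-1}$. On this hyperplane,
\begin{gather*}
v(s_1,qx_i)=v(x_1,x_i),\qquad v(s_1,x_i)=v(qx_1,x_i),\\
v(s_j,qx_1)=v(s_j,s_1),\qquad v(s_j,x_1)=v(qs_j,s_1).
\end{gather*}
So the product of the factors linking $x_1$, $s_1$ to another variable does not depend on how that variable is shifted. The residue of $\Xi_{n,m}$ is therefore that of
\[
\zeta c(x_1)v(s_1,qx_1)\prod_{i>1}v(x_1,x_i)\prod_{j>1}v(s_j,s_1)\cdot\Xi_{n-1,m-1}.
\]
Along $x_1=ts_1$, the singular terms are those containing $T_{x_1}^{-1}$ or $T_{s_1}$. There the identity $v(z,tw)v(w,z)=1$ gives $v\big(s_1,q^kx_i\big)^{-1}=v\big(q^kx_i,x_1\big)$ and $v\big(s_j,q^kx_1\big)^{-1}=v\big(q^ks_1,s_j\big)$. In the same way, the residue is that of
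\[
\zeta^{-1}a(x_1)v(s_1,x_1)^{-1}\prod_{i>1}v(x_i,x_1)\prod_{j>1}v(s_1,s_j)\cdot\Xi_{n-1,m-1}.
\]
Under the hypothesis of the claim, $\Xi_{n,m}$ is thus a Laurent polynomial.

By \eqref{eq:Psi}, $\Psi^{-1}\hat H\big[\hat U\big]\Psi$ is bounded as $x_1\to0,\infty$, and $\Psi^{-1}H[U]\Psi$ is bounded as $s_1\to0,\infty$. Proposition~\ref{prop:reg}\,$(ii)$ bounds the other term as $x_1\to\infty$ and as $s_1\to0$. The ratios \eqref{eq:Psi} do not change if $\Psi$ is replaced with
\[
x^{-\theta+m\tau}s^{\hat\theta-n\tau}\prod_{i,j}\frac{(qx_i/s_j;q)_\infty}{(qx_i/(ts_j);q)_\infty}.
\]
The balancing condition gives $q^{\theta-m\tau}=\rho_-t^{-(n-1)/2}$ and $q^{n\tau-\hat\theta}=(t/\rho_+)t^{(m-1)/2}$. So Proposition~\ref{prop:reg}\,$(ii)$ applies also as $x_1\to0$ and as $s_1\to\infty$. This proves the claim.

Now let $n\ge m$; for $n<m$, exchange the roles of $U$ and $\hat U$ in what follows. Adding a constant to $U_k$ adds the same constant to $\Xi_{k,k+m-n}$.

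If $r\le m$, choose any admissible $\hat U$ starting at $m-r$, and let $U$ start at $n-r$. Then $\Xi_{n-r,m-r}=1-1=0$. By Proposition~\ref{prop:exist} and the claim, we can choose $U_{n-r+1},\dots,U_n$ in turn so that each $\Xi_{k,k+m-n}$ vanishes.

If $m<r\le n$, take $\hat U=0$ and let $U$ start at $n-r$. Since $n-m>n-r$, the constant in $U_{n-m}$ is at our disposal. We use it to make $\Xi_{n-m,0}=0$, and we continue as before. In both cases $\Xi_{n,m}=0$.
\end{proof}

\section{$q$-integral transformation of joint eigenfunctions}\label{sec:int}

We use the notation of Theorem~\ref{thm:ker}, and write $\tilde a(s)=c(s/q)$ and $\tilde c(s)=a(\omega s)$. Suppose that $t^k\ne q$ for $0<k<n$. Let $\xi\in\C^*$ be a zero of $\tilde a$ such that $\tilde a\big(q^jt^k\xi\big)\neq0$ for $j\ge1$ and $0\le k<n$. A zero of least modulus in $\C^*$ has this property. For a partition $\lambda$ set
\[
s(\lambda)=\big(\xi q^{\lambda_1}t^{n-1},\,\xi q^{\lambda_2}t^{n-2},\dots,\xi q^{\lambda_n}\big),\qquad s(\lambda)^\theta=q^{\theta|\lambda|}s(0)^\theta .
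\]
The coefficients of $\tilde H_r$ are regular at these points. The coefficient $\tilde C_\eps(s(\lambda))$ vanishes if $\lambda+\eps$ is not a partition, since it then contains the factor $\tilde a(\xi)$ or a factor $v(z,tz)=0$. Hence $\tilde H_r$ acts on functions $h(\lambda)$ of partitions.

With $u_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}$, we introduce the weight of $q$-Selberg type
\[
W_\lambda=\prod_{i=1}^n\prod_{k=0}^{\lambda_i-1}\frac{\tilde c\big(q^kt^{n-i}\xi\big)}{\tilde a\big(q^{k+1}t^{n-i}\xi\big)}\prod_{i<j}t^{\lambda_j-\lambda_i}(1-u_{ij})\frac{(qu_{ij}/t;q)_\infty}{(tu_{ij};q)_\infty}.
\]
Let $B_\lambda\geq1$ be the largest modulus of a coefficient of $\tilde H_0,\dots,\tilde H_n$ at $s(\lambda)$.

\begin{Theorem}\label{thm:int}
Suppose that $\big(\tilde H_rh\big)(\lambda)=E_rh(\lambda)$ for $r=1,\dots,n$ whenever $W_\lambda\ne0$, and that $\sum_\lambda B_\lambda\big|q^{\theta|\lambda|}W_\lambda h(\lambda)\big|<\infty$. Then the multiple Jackson integral
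\[
g(x)=\sum_\lambda W_\lambda h(\lambda)\Phi(x,s(\lambda))
\]
converges for $\min_i|x_i|>|\xi|$, and $H_rg=E_rg$ holds for $r=1,\dots,n$ and $\min_i|x_i|>|\xi/q|$.
\end{Theorem}

\begin{proof}
When $\lambda_i-\lambda_j$ increases by one, the factor of $W_\lambda$ indexed by $i<j$ is multiplied by $v(u_{ij},1)/v(1,qu_{ij})$. Comparing factor by factor, we obtain
\[
W_\lambda\tilde C_\eps(s(\lambda))=W_{\lambda+\eps}\tilde C_{-\eps}(s(\lambda+\eps))
\]
whenever $\lambda$ and $\lambda+\eps$ are partitions. The factor $U(I_0)$ has the same value at $s(\lambda)$ and $s(\lambda+\eps)$. Since $K_\omega(x,s(\lambda))$ is bounded in $\lambda$, all the sums below converge absolutely. By Theorem~\ref{thm:ker},
\[
H_rg=\sum_\lambda W_\lambda h(\lambda)\big(\tilde H_r\Phi\big)(x,s(\lambda))=\sum_\lambda W_\lambda\big(\tilde H_rh\big)(\lambda)\Phi(x,s(\lambda))=E_rg. \qedhere
\]
\end{proof}

The hypotheses can be met when the sum terminates.

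\begin{Corollary}\label{cor:finite}
Let $M\ge0$ be an integer with $\tilde c\big(q^Mt^{n-1}\xi\big)=0$. Suppose that $W_\lambda\ne0$ for $\lambda_1\le M$, and that $\omega q^jt^k\ne1$ for $j\ge0$, $0\le k<n$. Then $H_1,\dots,H_n$ have a nonzero joint eigenfunction which is a linear combination of the $\binom{M+n}{n}$ functions $\Phi(x,s(\lambda))$ with $\lambda_1\le M$.
\end{Corollary}

\begin{proof}
We have $W_\lambda=0$ for $\lambda_1>M$, and the $\tilde H_r$ act on the functions on the finite set $\{\lambda_1\le M\}$. The points $s(\lambda)$ lie in distinct $\mathfrak S_n$-orbits, so every such function is the restriction of a symmetric polynomial. Hence these actions commute, and they have a joint eigenvector $h\neq0$. Apply Theorem~\ref{thm:int}. The coefficient of $x^{-\theta}P_{\lambda'}(1/x)$ in $g$ is a nonzero multiple of $\sum_\lambda q^{\theta|\lambda|}W_\lambda h(\lambda)P_{\lambda'}(s(\lambda))$. By the same interpolation property, these sums cannot vanish for all $\lambda'$.
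\end{proof}

\section{Concluding remarks}\label{sec:CR}

We have extended the three kernel function identities of \cite{TakK} to any number of variables and to the whole commutant of the multivariable operators. We close with some questions that this paper does not settle.

The functions $U_k$ are obtained from the finite recursion \eqref{eq:prim}, and we have no closed formula for them. The normalizations of the two families in Theorems~\ref{thm:ker} and~\ref{thm:mn} are likewise matched by a construction. It would be useful to have a generating function for the $H_r$ that makes the matching explicit.

Theorem~\ref{thm:int} deals with unilateral sums without boundary terms. It does not contain the bilateral transformations of \cite[Section~4]{TakK}, on which the solutions in \cite{MT} are based. Their extension would require the behaviour of $K_\omega(x,s)$ outside the domain of convergence of \eqref{eq:K}.

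Finally, Propositions~\ref{prop:exist} and~\ref{prop:commute} and Theorem~\ref{thm:mn} are proved by residues alone. One may ask whether the same method yields an analogue of Theorem~\ref{thm:mn} for the higher elliptic van Diejen operators.

\begin{thebibliography}{99}

\bibitem{At} F.~Atai, Source identities and kernel functions for the deformed Koornwinder--van Diejen models, \emph{Comm. Math. Phys.} \textbf{377} (2020), arXiv:1906.07807.

\bibitem{AN} F.~Atai, M.~Noumi, Eigenfunctions of the van Diejen model generated by gauge and integral transformations, \emph{Adv. Math.} \textbf{412} (2023), arXiv:2203.00498.

\bibitem{Chen} H.~Chen, A characterization of the Macdonald hypergeometric series ${}_r\Phi_s(x;q,t)$ and ${}_r\Phi_s(x,y;q,t)$ via $q$-difference equations, arXiv:2602.13495.

\bibitem{vD} J.F.~van Diejen, Integrability of difference Calogero--Moser systems, \emph{J. Math. Phys.} \textbf{35} (1994), 2983--3004.

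\bibitem{Hahn} W.~Hahn, On linear geometric difference equations with accessory parameters, \emph{Funkcial. Ekvac.} \textbf{14} (1971), 73--78.

\bibitem{HLNR} M.~Halln\"as, E.~Langmann, M.~Noumi, H.~Rosengren, Higher order deformed elliptic Ruijsenaars operators, \emph{Comm. Math. Phys.} \textbf{392} (2022), arXiv:2105.02536.

\bibitem{KS} A.Ya.~Kazakov, S.Yu.~Slavyanov, Integral relations for Heun-class special functions, \emph{Theoret. and Math. Phys.} \textbf{107} (1996), 733--739.

\bibitem{KH} Y.~Komori, K.~Hikami, Quantum integrability of the generalized elliptic Ruijsenaars models, \emph{J. Phys. A} \textbf{30} (1997), 4341--4364.

\bibitem{KNS} Y.~Komori, M.~Noumi, J.~Shiraishi, Kernel functions for difference operators of Ruijsenaars type and their applications, \emph{SIGMA} \textbf{5} (2009), 054.

\bibitem{LT} E.~Langmann, K.~Takemura, Source identity and kernel functions for Inozemtsev-type systems, \emph{J. Math. Phys.} \textbf{53} (2012), 082105.

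\bibitem{Mac} I.G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MacH} I.G.~Macdonald, Hypergeometric functions II ($q$-analogues), arXiv:1309.5208.

\bibitem{Mas} Y.~Masuda, Kernel identities for van Diejen's $q$-difference operators and transformation formulas for multiple basic hypergeometric series, \emph{Ramanujan J.} \textbf{32} (2013), arXiv:1112.4230.

\bibitem{MT} A.~Murakami, K.~Takemura, Special solutions of $q$-Heun equation by $q$-integral transformations, arXiv:2605.01406.

\bibitem{R1} E.M.~Rains, Multivariate quadratic transformations and the interpolation kernel, \emph{SIGMA} \textbf{14} (2018), 019, arXiv:1408.0305.

\bibitem{R2} E.M.~Rains, Elliptic double affine Hecke algebras, \emph{SIGMA} \textbf{16} (2020), 111, arXiv:1709.02989.

\bibitem{Rui} S.N.M.~Ruijsenaars, Hilbert--Schmidt operators vs.\ integrable systems of elliptic Calogero--Moser type. I.~The eigenfunction identities, \emph{Comm. Math. Phys.} \textbf{286} (2009), 629--657.

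\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata, S.~Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, \emph{Lett. Math. Phys.} \textbf{38} (1996), 33--51.

\bibitem{TakR} K.~Takemura, Degenerations of Ruijsenaars--van Diejen operator and $q$-Painlev\'e equations, \emph{J. Integrable Syst.} \textbf{2} (2017), xyx008, arXiv:1608.07265.

\bibitem{TakK} K.~Takemura, Kernel function, $q$-integral transformation and $q$-Heun equations, \emph{SIGMA} \textbf{20} (2024), 083, arXiv:2309.09341.

\end{thebibliography}

\end{document}
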